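# Finitely many compatible relations: Cornish algebras, Maltsev algebras and a structural criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davey, Nguyen and Pitkethly classified the finite Ockham algebras that have only finitely many compatible relations, up to conjunct-atomic interdefinability. We extend their classification from one dual endomorphism to an arbitrary commuting family of endomorphisms and dual endomorphisms. The proof rests on a general criterion for algebras with a majority term. This criterion also settles the problem for all finite algebras with a Maltsev term, and for all finite algebras with a majority term and all constants. Finally, we determine the growth of the number of relations in the two Ockham families.

## 1. Introduction

A *compatible relation* on a finite algebra A is a non-empty subuniverse of a finite power of A. Two relations are *equivalent* if each is definable from the other by a conjunction of atomic formulas, equalities being allowed. We say that A *has finitely many relations* if the number rel(A) of equivalence classes is finite.

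### Previous results

Davey and Pitkethly [5] introduced this property. They showed that it forces a near-unanimity term and is inherited by subalgebras and homomorphic images. We use both facts. The following classifications are known.

- A finite lattice or Boolean algebra has the property if and only if it has at most two elements [5].
- A finite Heyting algebra has it if and only if it is a chain (Davey–Pitkethly and Nguyen–Pitkethly; see [4, §1]).
- Every quasi-primal algebra has it [6].
- A non-trivial finite Ockham algebra has it if and only if its dual space is $C_m$, $D_m$ or the order dual of $D_m$, for some odd $m$ [4]. Here $C_m$ is an $m$-cycle, ordered as an antichain, and $D_m$ has one extra point below a point of the cycle.

Davey and Gair [3] extended the description of quasi-primal Ockham algebras to Cornish algebras. Related finiteness questions for partial clones have been settled on two-element sets [7] and for maximal clones [1]. To my knowledge, the main theorem of [4] has not been extended. From that theorem we use only the fact that the three-element Kleene algebra has infinitely many relations.

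### New results

A *Cornish algebra* is a bounded distributive lattice with a family of endomorphisms and dual endomorphisms. Call it *commutative* if these operations commute. Ockham algebras are the case of a single dual endomorphism.

The dual space of a finite Cornish algebra is a finite poset $X$ with one self-map $f$ for each operation. This map preserves order for an endomorphism and reverses it for a dual endomorphism. The algebra is recovered as the lattice $K(X)$ of order-preserving maps $a:X\to\{0,1\}$, with $f(a)=a\circ f$ or $f(a)=1-a\circ f$, respectively.

Let $W$ be the monoid of words in the operation symbols. A word is *negative* if it contains an odd number of dual endomorphisms, and *positive* otherwise. A point of $X$ is *odd* if some negative word fixes it. An *odd tower* is a non-empty space in which every point is odd and the $W$-invariant subsets form a chain. Commutative odd towers are antichains (Lemma 10).

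**Theorem 1.** *Let A be a non-trivial finite commutative Cornish algebra with dual space $X$. Then A has finitely many relations if and only if $|A|=2$ or, up to reversing the order of $X$, one of the following holds.*

- **(I)** *$X$ is an odd tower.*
- **(II)** *$X=Wp=V\sqcup\{p\}$, where $V$ is an invariant odd tower, and the only strict comparability is $p<v$ for one $v\in V$.*
- **(III)** *$X=Wp=V\sqcup\{p,q\}$, where $V$ is an invariant odd tower, $p\neq q$, some word interchanges $p$ and $q$, and the order is generated by $p<v$ and $v'<q$ for some $v,v'\in V$, possibly equal.*

For Ockham algebras, (I) gives $C_m$, (II) gives $D_m$, and (III) cannot occur. This recovers the classification in [4].

With more operations, the congruence lattice can be arbitrarily long. For example, $\{0,\dots,k\}$ is an odd tower under the positive map $x\mapsto\max(x-1,0)$ and the identity as a negative map. An example of (III) is the chain $0<a<b<1$ with its order-reversing involution and the endomorphism $a\mapsto0$, $b\mapsto1$.

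The general criterion needs some terminology. Products of binary relations are relational products, read from left to right.

- A *link from $B$ to $C$* is a compatible binary relation on A whose projections are $B$ and $C$.
- A link $L$ is *rectangular* if $LL^{-1}L=L$. It is *reflexive* if $B=C$ and it contains the diagonal $\Delta_B$.
- For a congruence $\lambda$ of $B$, a link $L$ from $B$ is *$\lambda$-saturated* if $\lambda L=L$.
- A congruence $\lambda\ne\Delta_B$ of a subalgebra $B$ is *loose* if it is generated, as an equivalence relation, by the reflexive links on $B$ that it properly contains.

Consider the following conditions. In (L) and (M), $\lambda$ ranges over the loose congruences of all subalgebras $B$.

**(R)** Every link is rectangular or reflexive.

**(L)** There are reflexive links $R,S\subsetneq\lambda$ and a congruence $\alpha\subseteq R\cap S$ on $B$ such that every reflexive link $\rho\subsetneq\lambda$ on $B$ equals $R$, equals $S$, or is contained in $\alpha$. Moreover, either

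- (L1) $R$ and $S$ are congruences, or
- (L2) $S=R^{-1}$, and $R$ is symmetric or transitive.

**(M)** If $L$ is a link from $B$ to $C$, $L'$ is a link from $C$, and $LL'$ is not $\lambda$-saturated, then $\Delta_B\subseteq L'$.

All three conditions can be checked by listing the subuniverses of $A^2$.

**Theorem 2.** *Let A be a finite algebra with a majority term.*

1. *If (R), (L) and (M) hold, then A has finitely many relations.*
2. *If A has finitely many relations, then (L) holds.*
3. *If every element of A is the value of a constant term, then A has finitely many relations if and only if (L) holds.*

**Theorem 3.** *A finite algebra with a Maltsev term has finitely many relations if and only if*

1. *it has a majority term;*
2. *in each subalgebra, each congruence is incomparable with at most one other congruence; and*
3. *(M) holds. Here the loose congruences are exactly the joins of two incomparable congruences.*

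In particular, a finite algebra generating an arithmetical variety has finitely many relations whenever the congruence lattices of its subalgebras are chains. This includes quasi-primal algebras and Heyting chains.

The proof in [4] bounds the number of classes of directly indecomposable relations on $K(D_m)$ by $m8^m$. We find the correct base of the exponential governing rel.

**Theorem 4.** *As $m\to\infty$ through odd integers,*
$$\log_2\operatorname{rel}(K(C_m))=2^{\,m+O(\log m)},\qquad \log_2\operatorname{rel}(K(D_m))=3^{\,m+O(\log m)}.$$

We do not claim that (R) and (M) are necessary for every algebra with a majority term. Non-commutative Cornish algebras are not classified here.

The use of retractions for finiteness and of long fences for infiniteness comes from [4, 5]. The main new ingredient is the decomposition in Section 3, which replaces the use of a natural duality.

## 2. Preliminaries

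In Sections 2–4, A is finite and has a majority term.

Let $r\le A^T$ be a compatible relation. Write $r_t$ and $r_{st}$ for its projections onto one and two coordinates; thus $r_{tt}=\Delta_{r_t}$. A tuple $\varphi\in A^T$ *violates* the pair $(s,t)$ if $(\varphi_s,\varphi_t)\notin r_{st}$. We allow $s=t$. By the Baker–Pixley theorem [2], $\varphi\in r$ if and only if $\varphi$ violates no pair.

For $r'\le A^{T'}$, a *morphism* $r'\to r$ is a map $h:T'\to T$ such that $xh:=x\circ h\in r'$ for all $x\in r$. Morphisms correspond to the atomic formulas in $r'$ that hold throughout $r$. By Baker–Pixley, $h$ is a morphism if and only if
$$r_{h(s)h(t)}\subseteq r'_{st}\quad\text{for all }s,t\in T'.$$
A *retraction* is an idempotent endomorphism.

A *failure* of $r$ is a tuple $\varphi\notin r$ that satisfies every equality $x_s=x_t$ valid on $r$. A pair $(r,\varphi)$ with $\varphi\notin r$ is *minimal* if no retraction other than the identity fixes both members of a violated pair.

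**Lemma 5.**

1. *If minimal pairs have bounded arity, then A has finitely many relations.*
2. *If A has finitely many relations, there is an $N$ such that, for every $r\le A^T$ and every failure $\varphi$ of $r$, some endomorphism $h$ satisfies $|h(T)|\le N$ and $\varphi h\notin r$.*

*Proof.* (1) Let $N$ bound the arities. If $e$ is a retraction with image $E$, then the *retract* $r|_E=\{y\in A^E:ye\in r\}$ is definable from $r$. Given $\varphi\notin r$, repeated retraction produces a retract for which $(r|_E,\varphi|_E)$ is minimal.

Hence $r$ is the conjunction of its retracts of arity at most $N$. So $r$ is interdefinable with a set of relations of arity at most $N$, and there are finitely many such sets.

(2) Let $N$ bound the arities of a set of representatives, and let $r'$ represent $r$. The tuple $\varphi$ falsifies a conjunct in a definition of $r$ from $r'$, and this conjunct is not an equality. So there is a morphism $g:r'\to r$ with $\varphi g\notin r'$.

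Equalities valid on $r'$ are carried by $g$ to equalities valid on $r$, so $\varphi g$ is a failure of $r'$. Repeating the argument gives $g':r\to r'$ with $\varphi gg'\notin r$. Take $h=gg'$. ∎

## 3. Sufficiency: proof of Theorem 2(1)

Assume (R), (L) and (M). Let $(r,\varphi)$ be minimal, with $r\le A^T$. We bound $|T|$ in terms of $|A|$.

### The decomposition tree

Regard $r$ as an algebra, and let $\theta_t$ be the kernel of its projection onto $r_t$. Under the projections, $r_{st}$ pulls back to $\theta_s\theta_t$, and $r_{st}r_{tu}$ pulls back to $\theta_s\theta_t\theta_u$. In particular, $r_{st}$ is rectangular if and only if $\theta_s\theta_t=\theta_s\vee\theta_t$.

For non-empty $K\subseteq T$, put $\eta_K=\bigvee_{t\in K}\theta_t$. Call $s,t\in K$ *adjacent* if $\theta_s\theta_t\ne\eta_K$. Define a tree of subsets of $T$, with root $T$, as follows. A node whose adjacency graph is connected is a leaf. Otherwise its children are the components of that graph.

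If a child $J$ of $K$ has $\eta_J=\eta_K$, then $J$ is a leaf. Since $|r/\eta_K|\le|A|$, the tree has depth at most $|A|$.

For a fixed node $K$ and $t\in K$, let $\pi_t:r_t\to r/\eta_K$ be the induced surjection. Then
$$r_{st}\subseteq\{(a,b):\pi_s(a)=\pi_t(b)\},\tag{1}$$
with equality exactly when $s,t$ are not adjacent. Equality is also equivalent to $r_{st}$ being $(\ker\pi_s)$-saturated.

**Lemma 6.** *Let $K$ be a node and $e:K\to K$ an idempotent map. Suppose that $\pi_{e(t)}$ is a restriction of $\pi_t$ for every $t\in K$, and that $r_{e(s)e(t)}\subseteq r_{st}$ for all adjacent $s,t\in K$. Then $e$, extended by the identity, is a retraction of $r$.*

*Proof.* Non-adjacent pairs in $K$ are covered by (1). Let $s\in K$ and $t\notin K$. These lie in different children of the smallest node $J$ containing both, so $\theta_s\theta_t=\eta_J\supseteq\eta_K$.

Given $x\in r$, choose $x'\in r$ with $x'_s=x_{e(s)}$. The hypothesis on $\pi_s$ gives $(x',x)\in\eta_K\subseteq\theta_s\theta_t$. Hence $(x_{e(s)},x_t)\in r_{st}$. ∎

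**Lemma 7.** *Every leaf has at most two elements.*

*Proof.* Let $K$ be a leaf with $|K|\ge2$, and put $\eta=\eta_K$. No element is isolated, so $\theta_t<\eta$ for all $t\in K$.

A *block* is a non-empty set $K_\nu=\{t\in K:\theta_t\le\nu\}$, where $\nu$ is a lower cover of $\eta$ in $\operatorname{Con}r$. We distinguish blocks by their index $\nu$. Each block is a clique and a proper subset of $K$. The blocks containing $t$ correspond to the lower covers of $\ker\pi_t$ in $\operatorname{Con}r_t$, so every element lies in a block. Call $t$ *loose* if $\ker\pi_t$ is loose.

**Step 1: there is a loose element.** An element lying in two blocks is loose.

Suppose that adjacent elements $s,t$ share no block. Then $\theta_s\vee\theta_t=\eta\neq\theta_s\theta_t$, so $r_{st}$ is not rectangular. By (R) it is reflexive, and so $\pi_s=\pi_t$. It is properly contained in $\ker\pi_s$ and generates it. Thus both $s$ and $t$ are loose.

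Since $K$ is connected and is not a block, one of these two situations occurs. Fix a loose element $o$, and put
$$B=r_o,\qquad \pi=\pi_o,\qquad\lambda=\ker\pi,\qquad P=\{t\in K:\pi_t=\pi\}.$$
Take $R,S,\alpha$ for $\lambda$ from (L).

**Step 2: the elements outside $P$.** Suppose $t\notin P$ is adjacent to $p\in P$. Condition (M), with $L=\Delta_B$, gives $\Delta_B\subseteq r_{pt}$. So $\pi$ is a restriction of $\pi_t$, and $B\subsetneq r_t$.

If $t$ were loose, the same argument would give $r_t\subseteq B$. Hence $t$ is not loose. By Step 1, it lies in just one block, and this block contains all its neighbours. Those neighbours are therefore adjacent to $p$.

By connectedness, every element of $K$ is adjacent to an element of $P$. Thus the preceding description applies to all $t\in K\setminus P$. In particular, every block meets $P$, and every $\pi_t$ extends $\pi$. We also have
$$\Delta_B\subseteq r_{st}\qquad(s,t\in K).\tag{2}$$
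For non-adjacent pairs this follows from (1). For adjacent pairs with $s\in P$ it follows from (M). For adjacent pairs with $s\notin P$, choose $p\in P$ in the block $K_\nu$ of $s$. Then $\theta_p\theta_s\theta_t\subseteq\nu$, so $r_{ps}r_{st}$ is not $\lambda$-saturated, and (M) applies again.

Let $p\in P\cap K_\nu$ and put $\beta=\nu/\theta_p$, a congruence of $B$. For $q\in P$ the link $r_{pq}$ is reflexive, so
$$q\in K_\nu\iff r_{pq}r_{qp}\subseteq\beta\iff r_{pq}\subseteq\beta.$$
When this holds, $\nu/\theta_q=\beta$ too. Call $\beta$ the *type* of the block. The possible types are $R$ and $S$ in case (L1), and only $\alpha$ in case (L2). Each element of $P$ lies in exactly one block of each type.

**Step 3: $K$ retracts onto each block $D$.** We apply Lemma 6. All moved elements will be sent into $P$, so its first hypothesis holds. By (2), we need only check adjacent pairs that have different images and are not both in $D$.

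*Case (L2).* The blocks partition $K$. Adjacent elements in different blocks belong to $P$, and their link is $R$ or $R^{-1}$. Choose $p\in P\cap D$ and send $K\setminus D$ to $p$. If $s\in D$ and $t\notin D$ are adjacent, then $r_{sp}\subseteq\alpha\subseteq r_{st}$, as required.

*Case (L1).* Every reflexive link properly below $\lambda$ lies in $R$ or $S$, so adjacent elements always share a block. We first show:

(∗) If $s\in P$ and $t$ share a block of type $\beta$, but no block of the other type, then $\beta\subseteq r_{st}$.

If $t\in P$, then $r_{st}\subseteq\beta$ and $r_{st}\not\subseteq\alpha$, so $r_{st}=\beta$. If $t\notin P$, then $r_t\ne B$, so $r_{st}$ is rectangular. The congruence $(\theta_s\vee\theta_t)/\theta_s$ lies in $\beta$ but not in $\alpha$, so it equals $\beta$. Thus $r_{st}$ is $\beta$-saturated, and (2) gives (∗).

Assume $D$ has type $R$. For each block $D'$ of type $S$ that meets $D$, choose an element of $D\cap D'$, necessarily in $P$, and send $D'\setminus D$ to it. Send the remaining elements of $K\setminus D$ to one fixed element of $P\cap D$. Call this map $e$.

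Let $s,t$ be adjacent, not both in $D$, with $e(s)\ne e(t)$.

- Suppose they share a block of type $S$. Then exactly one of them is in $D$, and that one is in $P$. They share no block of type $R$, so $r_{e(s)e(t)}\subseteq S\subseteq r_{st}$ by (∗).
- Otherwise they share a block of type $R$ other than $D$. Since their images differ, one of them also lies in a block of type $S$, and hence in $P$. So $r_{e(s)e(t)}\subseteq R\subseteq r_{st}$ by (∗).

**Step 4: $K$ is a violated pair.** By minimality and Step 3, every violated pair has both members in $K$, and these members share no block. In particular, $\varphi_t\in r_t$ for all $t$.

If no adjacent pair were violated, $\pi_t(\varphi_t)$ would be constant on $K$, and by (1) no pair would be violated. So some adjacent pair $(s,t)$ is violated. It shares no block, so we are in case (L2), with $s,t\in P$. We may assume $r_{st}=R$.

We define $e:K\to\{s,t\}$, constant on blocks. By (2), only adjacent pairs $p,q\in P$ with $r_{pq}=R$ need checking.

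- If $R$ is symmetric, send the block of $s$ to $s$ and everything else to $t$. Every link between images is contained in $R$.
- If $R$ is transitive, send a block to $t$ if its members $p\in P$ satisfy $r_{tp}\subseteq R$, and to $s$ otherwise. This is independent of $p$ because $R\alpha\subseteq R$. We have $e(t)=t$. Also $e(s)=s$, because $R$ is not a congruence and so $R^{-1}\not\subseteq R$. Finally, if $r_{pq}=R$ and $e(p)=t$, then $r_{tq}\subseteq r_{tp}r_{pq}\subseteq R$, so $e(q)=t$.

In both cases Lemma 6 gives a retraction fixing $s$ and $t$. Minimality forces $K=\{s,t\}$. ∎

To finish, call two children $J,J'$ of a node $K$ *similar* if there is a bijection $\sigma:J\to J'$ with $\pi_{\sigma(t)}=\pi_t$ and $r_{\sigma(s)\sigma(t)}=r_{st}$ for all $s,t\in J$. Here the maps $\pi_t$ are those of $K$. No two different children contain adjacent elements, so Lemma 6 gives a retraction that folds $J$ onto $J'$.

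Among three similar children, one would avoid a given violated pair, contradicting minimality. So each similarity class has at most two members. The number of similarity classes is bounded in terms of $|A|$ and the largest size of a child.

Induction from the leaves, through at most $|A|$ levels, now bounds $|T|$. Lemma 5(1) completes the proof. ∎

## 4. Obstructions

In this section A has finitely many relations, and $N$ is as in Lemma 5(2).

A *fence* for a congruence $\lambda$ of a subalgebra $B$ is a non-empty set $\mathcal F$ of reflexive links on $B$ that is closed under converse, generates $\lambda$, and has neither $\Delta_B$ nor $\lambda$ as a member.

List the members of a fence periodically as $R_1,R_2,\dots$. Choose $\ell$ such that any $\ell$ consecutive terms have product $\lambda$, and put $n=(N+3)\ell$.

Call coordinates $s,t$ of a relation $r$ *close* if $r_{st}$ is contained in a member of $\mathcal F$. Endomorphisms preserve closeness.

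**Lemma 8.** *Every reflexive link $\rho\subsetneq\lambda$ on $B$ is contained in a member of $\mathcal F$.*

*Proof.* Suppose $\rho$ is not; in particular $\rho\neq\Delta_B$. Define $r$ on $T=\{0,\dots,n\}$ by
$$(x_{i-1},x_i)\in R_i\quad(1\le i\le n),\qquad (x_0,x_n)\in\rho.$$
For $i<j$,
$$r_{ij}=(R_{i+1}\cdots R_j)\ \cap\ (R_1\cdots R_i)^{-1}\rho\,(R_{j+1}\cdots R_n)^{-1}.$$
Call $(i,j)$ an *end pair* if $i<\ell$ and $j>n-\ell$. For end pairs, $r_{ij}\supseteq\rho$. For the other pairs, $r_{ij}=R_{i+1}\cdots R_j$. Hence close coordinates differ by less than $\ell$.

Choose $\varphi$ satisfying all the constraints $R_i$, with $(\varphi_0,\varphi_n)\in\lambda\setminus\rho$. It violates only end pairs and their converses, so it is a failure.

Take $h$ from Lemma 5(2). The set $h(T)$ is connected under closeness. It contains a pair violated by $\varphi$, and hence an end pair. Thus $|h(T)|>(n-2\ell)/\ell>N$, a contradiction. ∎

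Call a link $L$ from $B$ a *mark* if $\lambda L\ne L$ and $\lambda L$ is contained in no member of $\mathcal F$. If $\mathcal F$ consists of congruences, the second requirement is automatic, because $\lambda\subseteq(\lambda L)(\lambda L)^{-1}$.

**Lemma 9.**

1. *Every mark contains $\Delta_B$.*
2. *Let $L$ be a link from $B$ to $C$ and $L'$ a link from $C$. If $L$ and $LL'$ are marks, then $\Delta_B\subseteq L'$.*

*Proof.* For (1), let $L$ be a mark. Define $r$ on $\{0,\dots,n,y\}$ by $(x_{i-1},x_i)\in R_i$ and $(x_n,x_y)\in L$. For (2), add a coordinate $z$ and the constraint $(x_y,x_z)\in L'$. The link between two coordinates is the product along the path joining them.

Choose $(a,b)\in\lambda\setminus R_1$. Take a member of $r$ with value $b$ at $0,\dots,n$, and change its value at $0$ to $a$. The result $\varphi$ is a failure, since no equality between $x_0$ and another coordinate holds on $r$.

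Take $h$ from Lemma 5(2). Its image must contain $0$. A coordinate $i\le n-\ell$ is close only to numerical coordinates within distance $\ell$. Since $h(\{0,\dots,n\})$ is connected under closeness and has at most $N$ elements,
$$0\in h(\{0,\dots,n\})\ \Longrightarrow\ h(n)\in\{0,\dots,n-\ell\}.\tag{3}$$

(1) Suppose $\Delta_B\not\subseteq L$. As $r_{h(n)h(y)}\subseteq L$, the images $h(n)$ and $h(y)$ are not both numerical. If (3) applies, then $h(y)=y$ and $\lambda L\subseteq L$. Otherwise $h(y)=0$ and $h(n)=y$, so $(\lambda L)^{-1}\subseteq L$. Both conclusions contradict $|\lambda L|>|L|$.

(2) By (1), all links of $r$ contain $\Delta_B$, except possibly $r_{yz}=L'$ and its converse. If $\Delta_B\not\subseteq L'$, then $h$ permutes $\{y,z\}$, so (3) applies. If $h$ fixes $y$, then $\lambda L\subseteq L$. If it swaps $y$ and $z$, then $\lambda L\subseteq LL'\subseteq\lambda LL'\subseteq L$. Both are contradictions. ∎

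### Proof of Theorem 2(2) and (3)

Let $\lambda$ be a loose congruence of $B$.

Suppose first that a single reflexive link $R\subsetneq\lambda$ generates $\lambda$. If $\rho$ is another such link, apply Lemma 8 to the fences $\{R,R^{-1}\}$ and $\{\rho,\rho^{-1}\}$. Comparing cardinalities gives $\rho=R^{\pm1}$.

The remaining reflexive links properly below $\lambda$ generate a congruence $\alpha$. If $\alpha=\lambda$, then Lemma 8 puts $R$ inside one of them, which is impossible. So $\alpha\subsetneq\lambda$, and Lemma 8 gives $\alpha\subseteq R\cap R^{-1}$.

Suppose $R$ is neither symmetric nor transitive. Then $RR\supsetneq R$, so $RR=\lambda$. For $k>\max(N,3)$, define $r$ on $\mathbb Z_k$ by $(x_i,x_{i+1})\in R$ for all $i$. Here $r_{i,i+1}=R$, and $r_{ij}=\lambda$ for distinct non-consecutive $i,j$.

Every endomorphism therefore satisfies $h(i+1)-h(i)\in\{0,1\}$, so it is constant or bijective. Any $\varphi\in B^k\setminus r$ is a failure, and $\varphi h\in r$ for constant $h$. This contradicts Lemma 5(2). Thus (L) holds in the form (L2).

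Now suppose that no single reflexive link properly below $\lambda$ generates it. Then each such link lies in a lower cover of $\lambda$ in $\operatorname{Con}B$. Since $\lambda$ is loose, it has two distinct lower covers $R,S$, and these form a fence. Put $\alpha=R\cap S$.

Let $\rho\subsetneq\lambda$ be reflexive, with $\rho\not\subseteq\alpha$. By Lemma 8 we may assume $\rho\subseteq R$, so $\rho\not\subseteq S$. Then $\{\rho,\rho^{-1},S\}$ is a fence for $\lambda$. Applying Lemma 8 to $R$ gives $\rho=R$. Thus (L) holds in the form (L1).

For part (3), every link is reflexive on $A$. So (R) and (M) hold automatically, and parts (1) and (2) apply. ∎

## 5. Maltsev algebras: proof of Theorem 3

If A has finitely many relations, it has a near-unanimity term and so generates a congruence-distributive variety. A congruence-distributive variety with a Maltsev term has a majority term, by Pixley's theorem. We may therefore assume that A has both terms.

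Every link is then rectangular, so (R) holds and reflexive links are congruences. The loose congruences are the joins of incomparable pairs. Every fence consists of congruences. If $LL'$ is not $\lambda$-saturated, then neither is $L$, so Lemma 9(2) shows that (M) is necessary. By Theorem 2, it remains to show that (L) is equivalent to condition (2) of Theorem 3.

Assume (2), and let $\lambda=R\vee S$ with $R,S$ incomparable. Any other congruence properly below $\lambda$ is comparable with both, and hence lies below both. This gives (L).

Conversely, assume (L), and let $\beta$ be incomparable with both $\gamma$ and $\delta$. Then $\beta,\gamma$ are the two lower covers of $\lambda=\beta\vee\gamma$, and $\beta,\delta$ are the two lower covers of $\lambda'=\beta\vee\delta$. If $\lambda\ne\lambda'$, these are incomparable with meet $\beta$. Condition (L) for $\lambda\vee\lambda'$ then gives $\gamma\le\beta$, a contradiction. Hence $\lambda=\lambda'$ and $\gamma=\delta$. ∎

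## 6. Cornish algebras: proof of Theorem 1

We use the following standard consequences of Priestley duality for Cornish algebras [3, §§2, 5].

- The congruences of $K(X)$ are the relations $\theta_U$ of agreement on an invariant subset $U$, and $K(X)/\theta_U\cong K(U)$.
- Subalgebras of $K(X)$ correspond to surjective morphisms from $X$.
- Every link has the form $\{(a\psi_1,a\psi_2):a\in K(Y)\}$, for jointly surjective morphisms $\psi_1,\psi_2:X\to Y$.

In particular, a non-empty, invariant, order-convex set $U$ can be collapsed to a point $\ast$. The resulting space $X/U$ is dual to the subalgebra of functions constant on $U$.

All spaces below are commutative. An *orbit* is a class of the equivalence relation $Wx=Wy$. For a proper invariant subset $U$, a *signing* of $X\setminus U$ is a map $\varepsilon:X\setminus U\to\{\pm1\}$ with $\varepsilon(gx)=\operatorname{sgn}(g)\varepsilon(x)$ whenever $gx\notin U$.

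**Lemma 10.**

1. *If $x$ is odd, then $Wx$ is an antichain of odd points. In particular, odd towers are antichains.*
2. *If $X\setminus U$ is a single orbit of non-odd points, it has a signing.*
3. *Given a signing, write $a\preceq b$ if $a=b$ on $U$, $a\le b$ at positive points, and $a\ge b$ at negative points. Then $\preceq$ is a compatible partial order, and $\{\preceq,\succeq\}$ is a fence for $\theta_U$.*

*Proof.* (1) A negative word fixing $x$ fixes $Wx$ pointwise, by commutativity, and reverses its order. An odd tower has the form $Wx$, since its invariant subsets form a chain.

(2) Fix $p$ in the orbit, and set $\varepsilon(gp)=\operatorname{sgn}(g)$. Suppose $gp=g'p\notin U$, and choose $k$ with $kgp=p$. Both $kg$ and $kg'$ fix $p$, so both are positive. Thus $\varepsilon$ is well defined.

(3) Compatibility follows directly from the definition of a signing. Two up-sets agreeing on $U$ can be joined, through their intersection, by adding or deleting one point outside $U$ at a time. Each step lies in $\preceq$ or $\succeq$, so these relations generate $\theta_U$. ∎

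### Necessity

Suppose $A=K(X)$ has finitely many relations and $|A|>2$. We may pass freely to subalgebras and quotients.

**Step 1: some operation is negative.** Otherwise $\{\le,\ge\}$ is a fence for $A^2$. The link $\{(a,b)\in A\times\{0,1\}:a\le b\}$ is then a mark not containing $\Delta_A$, contrary to Lemma 9.

**Step 2: the invariant subsets form a chain.** Otherwise choose incomparable sets $Wx_1,Wx_2$ with the least possible sum of sizes. Let $P_i$ be the orbit of $x_i$. By minimality, $Wx_1\setminus P_1=Wx_2\setminus P_2$; call this set $U$.

We may assume $X=U\cup P_1\cup P_2$. The congruences $\beta_i=\theta_{U\cup P_i}$ form a fence for $\theta_U$.

If $P_1$ is non-odd, Lemma 10 gives an order $\preceq$ generating $\beta_2$. Then $\{\preceq,\succeq,\beta_1\}$ is a fence for $\theta_U$, and none of its members contains $\beta_2$. This contradicts Lemma 8. So $P_1$, and likewise $P_2$, is odd, and each $U\cup P_i$ is an antichain.

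Lemma 8 also gives $\beta_1\beta_2=\beta_2\beta_1=\theta_U$. Suppose $y_1<y_2$ with $y_i\in P_i$. If $a$ is the characteristic function of ${\uparrow}y_1$, then $(a,0)\in\theta_U\setminus\beta_1\beta_2$, a contradiction. By symmetry, $X$ is an antichain.

If $U\ne\emptyset$, let $B$ consist of the functions constant on $U$. Replacing the values on $P_2$ by the value on $U$ is an endomorphism of $B$. If $U=\emptyset$, let $B$ consist of the functions constant on each $P_i$, and replace the value on $P_2$ by that on $P_1$.

In either case, the graph of this endomorphism is a mark for the fence $\{\beta_1|_B,\beta_2|_B\}$. It does not contain $\Delta_B$, contrary to Lemma 9.

**Step 3: the set $V$ of odd points is non-empty.** Otherwise the least non-empty invariant subset $P$ is a non-odd orbit. Each word $g$ permutes $P$, since $gP$ is invariant. So each word acts as an automorphism or dual automorphism of the poset $P$.

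Choose a signing in which some maximal point of $P$ is positive. Then all positive points are maximal. Their characteristic function $c$ belongs to $K(P)$ and is fixed by every unary operation. By Step 1, $\{0,c,1\}$ is term-equivalent to the three-element Kleene algebra, which has infinitely many relations [4]. This is a contradiction.

Thus $V$ is an invariant odd tower. If $X=V$, we have (I). Otherwise let $V\cup P$ be the next invariant subset, so that $P$ is a non-odd orbit.

**Step 4: $V\cup P$ has form (II) or (III).** For this step assume $X=V\cup P=Wp$, with $p\in P$ positive. Put $B=K(X/V)$ and $\lambda=\theta_{\{\ast\}}$. Use the fence $\{\preceq,\succeq\}$ for $\lambda$ from Lemma 10.

If $gp\in P$, then $kgp=p$ for some $k$. Hence $kg$ is the identity on $X$, and $g$ permutes $V$ and $P$. If $g$ is also positive, then $a\mapsto ag$ is an automorphism of $B$. Its graph $L$ satisfies $\lambda L=\lambda\ne L$, so it is a mark. Lemma 9 gives $gp=p$.

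Therefore $p$ is the only positive point. Either $P=\{p\}$, or $P=\{p,q\}$ and a negative word $g$ interchanges $p$ and $q$. Below, omit references to $q$ in the first case.

Suppose $p$ is incomparable with $\ast$. Then so is $q$. After exchanging their names and signs if necessary, assume $q\not<p$. Define
$$C=\{c\in B:c(p)\le c(\ast)\le c(q)\},\qquad L=\{(a,c)\in B\times C:c\preceq a\}.$$
The set $C$ is a subalgebra, since its defining condition says that $c$ is $\preceq$ the constant function with value $c(\ast)$. The link $L$ has domain $B$: for a given $a$, take $c(p)=0$, $c(\ast)=a(\ast)$ and $c(q)=1$. Also $\lambda L=\lambda\cap(B\times C)$.

Let $a_0$ vanish only at $p$, and let $a_1$ be the characteristic function of ${\uparrow}p$. Both $(a_0,1)$ and $(a_1,0)$ lie in $\lambda L$. The first is not in $\succeq$, and hence not in $L$. The second is not in $\preceq$. So $L$ is a mark. But $a_1\notin C$, contradicting Lemma 9.

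Thus $p$ is comparable with some $v\in V$. Reversing the order if necessary, assume $p<v$. Then $v':=gv<q$.

Since $V$ is an antichain, $kp\in V$ implies $kp=kv$. It follows that $V=Wv$. Choose $k$ with $kp=v$. This word maps $X$ into $V$ and fixes $v$, so it fixes $V$ pointwise. Comparable points have the same image under $k$.

Consequently, $v$ and $v'$ are the only points of $V$ comparable with $p$ and $q$, respectively. If $p,q$ are comparable, then $v=v'$. This gives (II) or (III).

**Step 5: $X=V\cup P$.** Otherwise we may assume $X=V\cup P\cup P'$, where $P'$ is the next orbit. Some $x\in P'$ is comparable with a point of $V\cup P$. If not, we could collapse $V\cup P$ to a point and contradict Step 4. Hence the order-component of $x$ meets $V$.

Suppose $gx=g'x$ for words of opposite signs. They agree on $X=Wx$, so their common action both preserves and reverses order. It is therefore constant on order-components, and $gx\in V$.

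Thus $\varepsilon(gx)=\operatorname{sgn}(g)$ defines a signing of $X\setminus V$. The resulting fence for $\theta_V$ consists of partial orders. Neither contains the non-trivial congruence $\theta_{V\cup P}\subsetneq\theta_V$, contradicting Lemma 8.

### Sufficiency

We verify (R), (L) and (M). If $|A|=2$, the links are among $\Delta_A,\le,\ge,A^2$, and the conditions are immediate.

Otherwise let $X$ have one of the three forms, with $V=X$ in case (I). There is a negative word $n$ retracting $X$ onto $V$. In case (I), take a negative word fixing a generator. In the other cases, take $k$ with $kp=v$ as in Step 4, and multiply it, if necessary, by a negative word fixing $V$. As in Step 4, $V=Wv$.

Let a link $L$ be represented by $\psi_1,\psi_2:X\to Y$. Put
$$X_i=\psi_i(X),\qquad V_i=\psi_i(V),\qquad U=X_1\cap X_2.$$
The word $n$ retracts $Y$ onto $V_1\cup V_2$. This set is therefore an antichain, and comparable points have the same $n$-image.

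Either $X_i=V_i$, or $X_i$ has the same form, (II) or (III), as $X$. In the latter case its extra points satisfy $\psi_ip<n\psi_ip$ and $\psi_iq>n\psi_iq$. Lemma 10 then gives an order $\preceq$ on $K(X_i)$, with $\psi_ip$ positive.

Suppose every comparability between $X_1\setminus U$ and $X_2\setminus U$ passes through $U$. Then $L$ consists of all pairs in $K(X_1)\times K(X_2)$ that agree on $U$, so it is rectangular.

Otherwise take comparable $y_i\in X_i\setminus U$ with no point of $U$ between them. Their common $n$-image lies in $U$. Hence both are extra points, and they lie on the same side of that image. Applying the interchanging word if necessary, we find that $\psi_1p$ and $\psi_2p$ are distinct comparable extra points.

It follows that $\psi_1v=\psi_2v$, so $\psi_1=\psi_2$ on $V$. Both morphisms therefore define the same subalgebra. After possibly exchanging indices, the order of $Y$ is generated by the orders of $X_1$ and $X_2$ together with $\psi_1p<\psi_2p$ and $\psi_2q<\psi_1q$. Thus $L$ is $\preceq$ or $\succeq$. This proves (R).

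The congruences of each subalgebra $B=K(X_1)$ form a chain. Its only other possible reflexive links are $\preceq$ and $\succeq$. These occur when $X_1\ne V_1$, and they generate the least non-trivial congruence $\lambda=\theta_{V_1}$. So this is the only possible loose congruence, and (L) holds with $\alpha=\Delta_B$.

Finally, let $L$ be a link from such a $B$ that is not $\lambda$-saturated and is neither $\preceq$ nor $\succeq$. Then $L$ is agreement on $U$, and $U\not\subseteq V_1$. So $\psi_1p\in X_2$. As this point lies strictly below its $n$-image, it equals $\psi_2p$. Hence $\psi_1=\psi_2$ and $L=\Delta_B$.

Thus every unsaturated link from $B$ is reflexive on $B$ and contained in $\lambda$. If $LL'$ is unsaturated, then so is $L$, and $L'$ is a link from $B$. If $L'$ were saturated, then $LL'=L'$ would be saturated too. So $L'$ is unsaturated and contains $\Delta_B$. This proves (M), and Theorem 2(1) applies. ∎

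## 7. Counting: proof of Theorem 4

Let $X=C_m$ and $k=2$, or let $X=D_m$ and $k=3$. Write $g$ for the operation and $p$ for a generator of $X$. The following description of relations parallels [4, §5].

A relation $r\le K(X)^T$ is represented by jointly surjective morphisms $\psi_t:X\to Y$. Delete repeated coordinates and identify $t$ with $\psi_t(p)$. Then $T$ is a generating subset of $Y$. Morphisms of relations correspond to morphisms of spaces that preserve these distinguished subsets.

Each $y\in Y$ lies below exactly one cyclic point, namely $g^my$. Comparable points lie below the same cyclic point, and all non-cyclic points belong to $T$. A *component* is a cycle, of length dividing $m$, together with the points below it. The relation $r$ is the product of the relations on its components.

The *fibre* of a cyclic point $c$ is $T\cap{\downarrow}c$. A fibre with at most one point has one of three forms: empty, one non-cyclic point, or $\{c\}$. Label these $0,1,2$. For $C_m$ only $0$ and $2$ occur, so in both cases there are $k$ labels.

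**Upper bound.** Call a component *small* if each fibre has at most three points and at most two fibres have more than one point. There are $O(m^2k^m)$ isomorphism types of small components. Every component has a small retract: collapse each non-empty fibre to $c$ if $c\in T$, and to any one of its points otherwise.

If $\varphi\notin r$, it violates a pair $(s,t)$ within one component. We claim that some small retract of this component retains a violated pair.

Collapse the fibres not containing $s$ or $t$ as above. In each remaining fibre, retract the poset of non-cyclic points onto those of $s,t$ that lie in it. If neither does, collapse that poset to $c$. This is possible unless $s,t$ are incomparable points joined by a path in that poset.

In the exceptional case, $r_{st}$ is the congruence of agreement on the cycle. It contains the product of the links along the path. So some comparable pair on the path is violated, and we use that pair instead. This proves the claim.

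Let $\mathcal S(r)$ be the set of isomorphism types of small retracts of components of $r$. Suppose $\mathcal S(r)=\mathcal S(r')$. Every component of $r'$ then maps into $r$. Given $\varphi\notin r$, one component can be mapped onto a small retract containing a violated pair, by a retraction followed by an isomorphism. This gives a morphism $h:r'\to r$ with $\varphi h\notin r'$.

Hence $r$ is definable from $r'$, and conversely by symmetry. Therefore
$$\log_2\operatorname{rel}(K(X))=O(m^2k^m).$$

**Lower bound.** Each string $u$ of $m$ labels, with at least two non-zero entries, defines a component $Y_u$ on an $m$-cycle. A morphism $Y_u\to Y_{u'}$ rotates the cycle and decreases no label. If the label sums are equal, $u'$ must therefore be a rotation of $u$.

There are at most $2m$ possible sums. So we can choose at least $(k^m-2m-1)/(2m^2)$ such strings with a common sum, no two of which are rotations of each other.

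For each non-empty set $\Sigma$ of chosen strings, let $r_\Sigma$ be the relation given by the disjoint union of the $Y_u$ with $u\in\Sigma$. It has no repeated coordinates and is not a full power, so equalities alone do not define it.

A definition of $r_\Sigma$ from $r_{\Sigma'}$ therefore supplies a morphism $r_{\Sigma'}\to r_\Sigma$, which forces $\Sigma'\subseteq\Sigma$. The relations $r_\Sigma$ are thus pairwise inequivalent, and
$$\log_2\operatorname{rel}(K(X))=\Omega(k^m/m^2).$$
Together, the two bounds prove Theorem 4. ∎

## References

1. V. B. Alekseev, *On closed classes in partial k-valued logic that contain the class of monotone functions*, Diskret. Mat. 30 (2018), no. 2, 3–13.
2. K. A. Baker and A. F. Pixley, *Polynomial interpolation and the Chinese remainder theorem for algebraic systems*, Math. Z. 143 (1975), 165–174.
3. B. A. Davey and A. Gair, *Restricted Priestley dualities and discriminator varieties*, arXiv:1605.08147.
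4. B. A. Davey, L. T. Nguyen and J. G. Pitkethly, *Counting relations on Ockham algebras*, arXiv:1501.02404.
5. B. A. Davey and J. G. Pitkethly, *Counting the relations compatible with an algebra*, Internat. J. Algebra Comput. 20 (2010).
6. B. A. Davey, J. G. Pitkethly and R. Willard, *The lattice of alter egos*, Internat. J. Algebra Comput. 22 (2012).
7. K. Schölzel, *Dichotomy on intervals of strong partial Boolean clones*, arXiv:1401.5665.
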